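\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\group}{\mathsf{G}}
\newcommand{\Koop}{\mathsf{K}}
\newcommand{\Mon}{\mathsf{M}}
\newcommand{\Diag}{\mathsf{D}}
\newcommand{\Orth}{\mathsf{O}}
\newcommand{\Uni}{\mathsf{U}}
\newcommand{\Zed}{\mathsf{Z}}
\newcommand{\Weak}{\overline{\group}{}^{w}}
\newcommand{\Conv}{\mathsf{C}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aff}{aff}

\title[Between probability and covariance]{Between probability and covariance: the closed groups of unitary operators containing the Koopman group}
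\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all strongly closed groups of unitary operators on the $L^2$ space of an atomless standard probability space that contain the measure-preserving transformations. In particular, on real functions of mean zero, no closed group lies strictly between the group of operators $f\mapsto\pm f\circ T$ and the full orthogonal group. Informally, a description of centred random variables that retains anything beyond their covariances retains their joint laws, up to a common sign.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we classify the structures that lie between a probability space and its Hilbert space of random variables.

Koopman \cite{Koopman} observed that every measure-preserving transformation $T$ gives a unitary operator $f\mapsto f\circ T$ on $L^2$. These operators form the \emph{Koopman group}. Passing from the probability space to the Hilbert space forgets a great deal. The former knows the joint law of any finite family of random variables, while the latter knows only their inner products. One can try to forget less. For instance, one might keep the relation of independence, or the class of Gaussian variables, and discard everything else. Each such choice has a group of unitary symmetries, which is closed and contains the Koopman group. Which groups arise in this way? In particular, is there anything strictly between joint laws and covariances?

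This is the problem of classifying \emph{reducts}, for the $L^2$ space of a probability space. For countable structures, the problem goes back to Cameron's work on the rational order \cite{Cameron} and Thomas's on the random graph \cite{Thomas}. Maximality among closed permutation groups was proved for collineation groups by Bogomolov and Rovinsky \cite{BR}, and for the rational affine and projective groups by Kaplan and Simon \cite{KS}. Le Roux \cite{LeRoux} proved a maximality theorem for volume-preserving homeomorphisms among all homeomorphisms of a manifold.

For linear operators, the closest results known to us concern the symmetries of a single norm. Lamperti \cite{Lamperti} described the isometries of $L^p$ for $p\ne2$. Zaidenberg \cite{Zaidenberg} in the complex case, and Kalton and Randrianantoanina \cite{KR} in the real case, showed that the surjective isometries of a rearrangement-invariant function space other than $L^2$ are weighted composition operators. In another direction, Rao and Robertson \cite{RR} showed that Gaussian subspaces are essentially characterized by all their isometries being induced by measure-preserving maps. We know of no earlier treatment of arbitrary closed groups containing the Koopman group, that is, of arbitrary closed relations in any number of variables.

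We give the complete list of these groups in Theorem~\ref{main}. The operators are not assumed to be positive, or to be bounded on any space other than $L^2$. There are continuum many groups on the list, but only three of them act on the real functions of mean zero and fix the constants, see Theorem~\ref{gap}. It also follows that the normalizer of $L^\infty$ is a maximal closed subgroup of the unitary group, see Theorem~\ref{maximal}.

\subsection*{Notation and conventions}
We fix an atomless standard probability space $(X,\mu)$ and ignore null sets. All such spaces are isomorphic, so we may take $X$ to be $[0,1]$ or $\{0,1\}^{\mathbb N}$ as convenient. We write $H=L^2(X,\mu;\C)$, with inner product linear in the first variable, $\one$ for the constant function, and $H_0=\one^\perp$. The real-valued elements of these spaces form $H^\R$ and $H_0^\R$. The unit circle is $\T$, and $\C^\times$ is the multiplicative group of $\C$.

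The unitary group $\Uni$ of $H$ carries the strong operator topology. A tuple $\xi\in H^n$ is also a $\C^n$-valued random variable, so it has a law. Operators act on tuples coordinatewise, and $\|\xi\|^2=\sum_i\|\xi_i\|^2$. We write $\Koop$ for the Koopman group of all invertible measure-preserving transformations. The following standard fact will be used throughout.
\begin{quote}
(R)\quad If the laws of $\xi^k\in H^n$ converge weakly to the law of $\xi\in H^n$ and $\|\xi^k\|\to\|\xi\|$, then the distance from $\xi^k$ to $\Koop\xi$ tends to $0$.
\end{quote}
To see this, cut a large ball in $\C^n$ into small pieces whose boundaries are null for the law of $\xi$, and match up their preimages as far as their measures allow. The unmatched part contributes little, because the functions $|\xi^k|^2$ are uniformly integrable.

\subsection*{Invariant relations and reducts}
For a closed subgroup $\group$ of $\Uni$, let $\Inv\group$ be the family of all closed $\group$-invariant subsets of $H^n$, $n\ge1$. It contains the orbit closures of $\group$, and a unitary operator preserving all of these belongs to $\group$. Hence, for closed subgroups,
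\[
\group\subseteq\group'\iff\Inv\group\supseteq\Inv\group'.
\]
By (R), $\Inv\Koop$ consists of the closed relations that depend only on joint laws. By a \emph{reduct} we mean a family $\Inv\group$ with $\group\supseteq\Koop$.

\section{The Koopman group and some larger groups}

For a unit vector $v$ and $\theta\in\T$, let
\[
R_{v,\theta}f=f+(\theta-1)\la f,v\ra v,\qquad R_\theta=R_{\one,\theta},\qquad \rho_v=R_{v,-1}.
\]
Thus $\rho_v$ is the reflection along $v$. We put
\begin{align*}
\Orth&=\{g\in\Uni: gH^\R=H^\R\}, & \Uni_0&=\{g\in\Uni:g\one=\one\},\\
\Diag&=\{cR_\theta:c,\theta\in\T\}, & \Orth_0&=\Orth\cap\Uni_0.
\end{align*}
The group $\Diag$ is a two-dimensional torus, and it commutes with $\Uni_0\supseteq\Orth_0\supseteq\Koop$. We identify $\Orth_0$ with the orthogonal group of $H_0^\R$.

Let $\Mon$ be the normalizer in $\Uni$ of the algebra $L^\infty$ of multiplication operators. It consists of the unitary \emph{weighted composition operators}
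\[
Wf=w\cdot(f\circ T),
\]
where $T$ is an invertible nonsingular transformation. The function $w=W\one$ vanishes nowhere and is called the \emph{weight} of $W$. We have $\Koop=\Mon\cap\Uni_0$. For subgroups $S\subseteq S'$ of $\C^\times$, let
\[
\Mon(S,S')=\{W\in\Mon: W\one\text{ takes its values in }cS\text{ for some }c\in S'\}.
\]

\begin{prop}\label{closed}
If $S\subseteq S'$ are closed subgroups of $\C^\times$, then $\Mon(S,S')$ is a closed subgroup of $\Uni$ containing $\Koop$.
\end{prop}
\begin{proof}
The weights of $WW'$ and $W^{-1}$ are $w\cdot(w'\circ T)$ and $1/(w\circ T^{-1})$, so $\Mon(S,S')$ is a group containing $\Koop$. The group $\Mon$ is closed, being the normalizer of a von Neumann algebra. If $W_k\to W$ in $\Mon$, then a subsequence of the weights converges almost everywhere. So the conditions $w(x)\in S'$ and $w(x)/w(x')\in S$ pass to the limit.
\end{proof}

\section{The classification}

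We can now state the main result.

\begin{theorem}[Classification]\label{main}
The closed subgroups of $\Uni$ containing $\Koop$ are exactly the following:
\begin{enumerate}[(i)]
\item $\Koop\Zed$, where $\Zed$ is a closed subgroup of $\Diag$;
\item $R_\theta\Mon(S,S')R_\theta^{-1}$, where $\theta\in\T$ and $S\subseteq S'$ are closed subgroups of $\C^\times$;
\item $\Orth_0\Zed$ and $\Uni_0\Zed$, where $\Zed$ is a closed subgroup of $\Diag$;
\item $\Zed R_\theta\Orth R_\theta^{-1}$, where $\theta\in\T$ and $\Zed$ is a closed group of unimodular scalars;
\item $\Uni$.
\end{enumerate}
\end{theorem}

For real random variables of mean zero, the list collapses.

\begin{theorem}[No intermediate group]\label{gap}
The only closed groups of orthogonal operators on $H_0^\R$ containing $\Koop$ are $\Koop$, $\pm\Koop$ and $\Orth_0$.
\end{theorem}

In the language of relations, this reads as follows.

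\begin{theorem}[Reformulation for relations]\label{relations}
Let $\mathcal R\subseteq(H_0^\R)^n$ be a closed relation that depends only on joint laws. Then either $\mathcal R$ depends only on covariance matrices, or every orthogonal operator $g$ on $H_0^\R$ with $g\mathcal R=\mathcal R$ has the form $f\mapsto\pm f\circ T$ with $T$ measure-preserving.
\end{theorem}

The second alternative holds, for example, for the relation of independence, and for the set of functions having any one prescribed centred law of finite positive variance.

\begin{theorem}[Maximality]\label{maximal}
$\Mon$ is a maximal proper closed subgroup of $\Uni$.
\end{theorem}

\section{Sketch of the proof}\label{sec-sketch}

Here we reduce Theorem~\ref{main} to four statements, which are proved in Sections~\ref{sec-dcl}--\ref{sec-large}. The other three theorems are deduced in Section~\ref{sec-why}.

All the listed groups contain $\Koop$. They are closed by Proposition~\ref{closed} and the compactness of $\Zed$. For the converse, let $\group$ be a closed subgroup of $\Uni$ containing $\Koop$; this assumption stays in force from now on.

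\begin{definition}
A vector $\eta\in H$ is \emph{definable over} $\xi\in H^n$ if $g_k\xi\to\xi$ implies $g_k\eta\to\eta$, for every sequence $g_k\in\group$. These vectors form a closed subspace $\dcl(\xi)$. We write $\aff(\xi)$ for the complex span of $\one$, the $\xi_i$ and their conjugates $\bar\xi_i$.

A tuple $\xi\in H_0^n$ is \emph{smooth} if it has the law of $Y+\varepsilon Z$, where $\varepsilon>0$ and $Z$ is a standard complex Gaussian vector independent of $Y$.
\end{definition}

There are two cases.

Suppose first that $\dcl(\xi)\subseteq\aff(\xi)$ for every smooth $\xi$. We will see that $\group$ can then move tuples arbitrarily close to Gaussian tuples with the same covariances, and that consequently $\group\supseteq\Orth_0$ (Theorem~\ref{linear}). The closed groups containing $\Orth_0$ are those in (iii)--(v) (Theorem~\ref{large}).

Suppose instead that some nonlinear function of a smooth tuple is definable. We apply an element of $\group$ to random, rapidly oscillating rearrangements of that tuple. The values of the result are sums of independent random variables, and a nonlinear function cannot be compatible with such sums unless a single summand dominates. This will give $\group\subseteq\Koop\Diag$ or $\group\subseteq R_\theta\Mon R_\theta^{-1}$ for some $\theta$ (Theorem~\ref{nonlinear}). In the former case, $\group=\Koop(\group\cap\Diag)$ is of type (i). In the latter, $\Koop\subseteq R_\theta^{-1}\group R_\theta\subseteq\Mon$, and every closed group between $\Koop$ and $\Mon$ is some $\Mon(S,S')$ with $S,S'$ closed (Theorem~\ref{monomial}). So $\group$ is of type (ii).

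\section{Definable vectors and projections}\label{sec-dcl}

Let $\Weak$ be the closure of $\group$ in the weak operator topology, and let $\Conv$ be its weakly closed convex hull. Both are compact metrizable sets of contractions. Both are closed under adjoints and under products, since multiplication is separately continuous.

We use the ergodic theorem of Alaoglu and Birkhoff \cite{AB}, see also \cite[Ch.~8]{EFHN}: for any semigroup of contractions of a Hilbert space, the orthogonal projection onto the space of common fixed vectors lies in the strongly closed convex hull of the semigroup.

\begin{lemma}\label{projection}
For every $\xi\in H^n$, the orthogonal projection onto $\dcl(\xi)$ lies in $\Conv$.
\end{lemma}
\begin{proof}
For unitary $g_k$, weak convergence $g_kf\to f$ is the same as norm convergence. Together with the compactness of $\Weak$, this shows that $\dcl(\xi)$ is the space of common fixed vectors of the semigroup $\{s\in\Weak:s\xi=\xi\}$.
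\end{proof}

The next proof drags a vector along a curve by a long sequence of projections. This device is familiar from quantum measurement, see \cite{AV}.

\begin{theorem}\label{linear}
If $\dcl(\xi)\subseteq\aff(\xi)$ for every smooth tuple $\xi$, then $\Orth_0\subseteq\group$.
\end{theorem}
\begin{proof}
Write $\xi\sim\xi'$ if $\xi'$ lies in the norm closure of $\group\xi$. As $\group$ acts by isometries, this is a closed equivalence relation. By (R), tuples with the same law are equivalent.

Let $\xi\in H_0^n$ be such that the $2n$ real and imaginary parts of its coordinates are linearly independent. Let $\zeta\in H_0^n$ be Gaussian, with the same $2n\times2n$ real covariance matrix. We claim that $\xi\sim\zeta$. Replacing the two tuples by others with the same laws, we may assume that they are independent. Put
\[
\xi^t=\cos t\cdot\xi+\sin t\cdot\zeta .
\]
The covariance matrix is positive definite, so $\xi^t$ is smooth for $0<t\le\pi/2$. Let $P_t\in\Conv$ be the projection onto $\dcl(\xi^t)$. Since $\xi$ and $\zeta$ are independent and have equal covariances, the coordinates of $\xi^{t+\pi/2}$ are orthogonal to $\aff(\xi^t)$. Therefore
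\[
P_t\,\xi^{t-\delta}=P_t\bigl(\cos\delta\cdot\xi^t-\sin\delta\cdot\xi^{t+\pi/2}\bigr)=\cos\delta\cdot\xi^t .
\]
With $\delta=\pi/(2N)$, the operator $P_{N\delta}\cdots P_{2\delta}P_\delta\in\Conv$ takes $\xi$ to $(\cos\delta)^N\zeta$, and $(\cos\delta)^N\to1$ as $N\to\infty$. The function $s\mapsto\operatorname{Re}\sum_i\la s\xi_i,\zeta_i\ra$ has the same supremum on $\group$ as on $\Conv$, so this supremum is at least $\|\zeta\|^2=\|\xi\|^2$. Hence $\xi\sim\zeta$.

Let $u\in\Orth_0$. The tuple $u\xi$ has the same real covariance matrix as $\xi$, so $\xi\sim u\xi$. By density, this holds for all $\xi\in H_0^n$ and all $n$. So some sequence in $\group$ converges to $u$ pointwise on $H_0$. Any weak cluster point $s$ of this sequence satisfies
\begin{equation}\label{eq-s}
s\in\Weak,\qquad s|_{H_0}=u|_{H_0},\qquad s\one=c\one\ \text{ for some }|c|\le1.
\end{equation}
It remains to deal with the constant $c$.

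Suppose that $|c|=1$ whenever \eqref{eq-s} holds for some $u\in\Orth_0$. Then each such $s$ is unitary, so it is a strong limit and belongs to $\group$. Thus for every $u\in\Orth_0$, some $uR_c$ lies in $\group$. So $\group$ contains the commutator subgroup of $\Orth_0$. This subgroup contains the rotation groups of all finite-dimensional subspaces of $H_0^\R$, and is therefore dense in $\Orth_0$.

Otherwise, take $s$ as in \eqref{eq-s} with $|c|<1$. The powers of $s^*s$ converge to the projection $P$ onto $H_0$, so there are $h_k\in\group$ with $h_k\to P$ weakly. Then $\|h_kf-Ph_kf\|=|\la h_kf,\one\ra|\to0$ for every $f\in H$. Let $e\in H_0^\R$ be a unit vector, and note that $h_k^{-1}e\to e$ in norm. Given a finite set $F\subseteq H$, choose $g_k\in\group$ with $\|(g_k-\rho_e)Ph_kf\|<1/k$ for $f\in F$. For these $f$,
\[
\lim_k h_k^{-1}g_kh_kf=\lim_k h_k^{-1}\rho_eh_kf=\lim_k\rho_{h_k^{-1}e}f=\rho_ef .
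\]
So $\rho_e\in\group$, and these reflections generate a dense subgroup of $\Orth_0$.
\end{proof}

\section{Nonlinear definable vectors}\label{sec-nonlinear}

We first show that definability survives weak limits of laws, even when some of the $L^2$ norm escapes to infinity.

\begin{lemma}\label{graph}
Let $\xi\in H^n$ and $\eta\in\dcl(\xi)$. Suppose that the distance from $(\xi^k,\eta^k)$ to the orbit $\group(\xi,\eta)$ tends to $0$, and that the laws of $(\xi^k,\eta^k)$ converge weakly to $\nu$. Then $\nu$ is carried by the graph of a Borel function $\C^n\to\C$.
\end{lemma}
\begin{proof}
Suppose not. Disintegrating $\nu$ over $\C^n$, we find open discs $J_1,J_2\subseteq\C$ at distance $c>0$ such that the measures $\nu(\,\cdot\times J_1)$ and $\nu(\,\cdot\times J_2)$ both dominate a measure $\lambda$ of total mass $2\kappa>0$.

Given $\delta>0$, choose finitely many disjoint open sets $Q_l\subseteq\C^n$ of diameter less than $\delta$, with $\sum_l\lambda(Q_l)>\kappa$. For large $k$, weak convergence gives sets
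\[
E_{l,i}\subseteq\{\xi^k\in Q_l,\ \eta^k\in J_i\}\qquad(i=1,2)
\]
with $\mu(E_{l,1})=\mu(E_{l,2})$ and $\sum_l\mu(E_{l,1})\ge\kappa$. Let $a\in\Koop$ exchange $E_{l,1}$ with $E_{l,2}$ for each $l$, and fix the rest of $X$. Then $a$ moves $\xi^k$ by at most $\delta$, and moves $\eta^k$ by at least $c\sqrt\kappa$. For large $k$, there is also $g\in\group$ such that $g(\xi,\eta)$ is within $\delta$ of $(\xi^k,\eta^k)$. Now $g^{-1}ag$ moves $\xi$ by at most $3\delta$ and $\eta$ by at least $c\sqrt\kappa-2\delta$. As $\delta$ is arbitrary, $\eta\notin\dcl(\xi)$.
\end{proof}

For the rest of this section, we fix a smooth $\xi\in H_0^n$, a vector $\eta\in\dcl(\xi)\setminus\aff(\xi)$, and an arbitrary $g\in\group$. The law $p$ of $\xi$ has a positive continuous density. Lemma~\ref{graph}, applied to a constant sequence, gives $\eta=\varphi(\xi)$ for a Borel function $\varphi$. Since $\eta\notin\aff(\xi)$, linear algebra provides a Borel function $b\colon\C^n\to[-\frac12,\frac12]$ with
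\[
\int b\,dp=0,\qquad\int z\,b(z)\,dp(z)=0,\qquad\gamma:=\int\varphi b\,dp\ne0 .
\]
We put $\tau=\int\varphi\,dp$.

Take $X=\{0,1\}^{\mathbb N}$ with the fair coin-tossing measure. A \emph{step function} is a locally constant function on $X$. Let $I_j$, $j\in\{0,1\}^N$, be the cylinders of length $N$, and let
\[
u_j=g\one_{I_j}.
\]
For fixed $N$, these functions are orthogonal and satisfy $\|u_j\|^2=2^{-N}$.

Let $m\colon X\to[-1,1]$ be a step function of mean zero. For large $N$, it has a constant value $m_j$ on $I_j$. On an auxiliary probability space, take independent $\C^n$-valued variables $Y_j$ with laws $(1+m_jb)p$, and form the random step functions
\[
\xi^N=\sum_jY_j\one_{I_j},\qquad\eta^N=\sum_j\varphi(Y_j)\one_{I_j}.
\]
The variables $Y_j$ and $Y_j'=\varphi(Y_j)-\tau-\gamma m_j$ are centred and have uniformly bounded variances, and
\begin{equation}\label{eq-sum}
(g\xi^N,g\eta^N)(x)=\sum_ju_j(x)\,(Y_j,Y_j')+\bigl(0,\ \tau\,(g\one)(x)+\gamma\,(gm)(x)\bigr).
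\end{equation}
Let $\nu_N^m$ be the law of \eqref{eq-sum} when $x$ is distributed according to $\mu$, independently of the $Y_j$. These laws have bounded second moments, so they are tight.

\begin{lemma}\label{average}
Every weak limit point of $(\nu_N^m)_N$ is carried by the graph of a Borel function $\C^n\to\C$.
\end{lemma}
\begin{proof}
The laws of the $Y_j$ range over a fixed finite set, occur in fixed proportions, and average to $p$. By the law of large numbers and (R), the distance from $(\xi^N,\eta^N)$ to $\Koop(\xi,\eta)$ tends to $0$ in probability.

Let $F$ be a smooth, compactly supported real function on $\C^{n+1}$. Put $V_j=(Y_j,\varphi(Y_j))$ and
\[
\Phi_N=\int_XF\Bigl(\sum_ju_j(x)V_j\Bigr)\,d\mu(x),
\]
so that $\E\Phi_N=\int F\,d\nu_N^m$. We claim that $\Phi_N-\E\Phi_N\to0$ in probability.

Changing the $V_j$ to $\tilde V_j$ changes $\Phi_N$ by at most $\operatorname{Lip}(F)(2^{-N}\sum_j|V_j-\tilde V_j|^2)^{1/2}$. So truncating the $V_j$ at a high level changes $\Phi_N$ only slightly in mean, uniformly in $N$. It therefore suffices to prove the claim for uniformly bounded independent $V_j$. Let $\Phi_N^{(j)}$ be obtained by replacing $V_j$ with an independent copy. Let $f_1,\dots,f_{n+1}$ be the complex coordinates of the bounded function $x\mapsto\nabla F(\sum_lu_l(x)V_l)$. Taylor's formula gives
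\[
|\Phi_N^{(j)}-\Phi_N|\le C\sum_i|\la u_j,f_i\ra|+C\,2^{-N},
\]
with $C$ independent of $N$. By Bessel's inequality, $\sum_j|\la u_j,f_i\ra|^2\le2^{-N}\|f_i\|^2$. The Efron--Stein inequality \cite[Thm.~3.1]{BLM} now yields
\[
\operatorname{Var}\Phi_N\le\tfrac12\sum_j\E|\Phi_N^{(j)}-\Phi_N|^2=O(2^{-N}),
\]
which proves the claim.

Suppose that $\nu_N^m\to\nu$ along a subsequence. Using a countable dense family of functions $F$, we can choose values of the $Y_j$ for each $N$ in this subsequence so that the laws of $(g\xi^N,g\eta^N)$ on $X$ converge to $\nu$, while the distance from these tuples to $\group(\xi,\eta)$ tends to $0$. Lemma~\ref{graph} applies.
\end{proof}

For given $N$ and $x$, let $j(x)$ be the first index that maximizes $|u_j(x)|$, and put
\[
w_N(x)=u_{j(x)}(x),\qquad q_N(x)=\sum_{j\ne j(x)}|u_j(x)|^2 .
\]
The next lemma rests on the principle that a function compatible with sums of independent variables must be affine. This principle also underlies the characterizations of Gaussian laws and their maps in \cite{Tanaka,Stroock}.

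\begin{lemma}\label{dominant}
$q_N\to0$ in measure.
\end{lemma}
\begin{proof}
Take $m=0$, so that the pairs $(Y_j,Y_j')$ are identically distributed. Suppose that the lemma fails. Since $\int\sum_j|u_j|^2\,d\mu=1$, there are $\delta>0$ and, for infinitely many $N$, a set $E_N$ of measure at least $\delta$ on which
\[
q_N\ge2\delta,\qquad\sum_j|u_j|^2\le1/\delta,\qquad|g\one|\le1/\delta .
\]
For $x\in E_N$, list the indices in decreasing order of $|u_j(x)|$ and distribute them alternately into two classes. The sum of $|u_j(x)|^2$ over each class lies in $[\delta,1/\delta]$.

Let $\mathcal L$ be the weak closure of the set of laws of the finite sums $\sum_ja_j(Y_j,Y_j')$ with $a_j\in\C$ and $\delta\le\sum_j|a_j|^2\le1/\delta$. It is compact. The squared moduli of these sums are uniformly integrable: split $(Y_j,Y_j')$ into a bounded centred part, whose sums are bounded in $L^4$, and a centred part of small variance. If $(U,U')$ has its law in $\mathcal L$, then it is centred, and
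\begin{enumerate}[(a)]
\item $U$ has a positive continuous density;
\item $U'$ is not almost surely equal to a real-affine function of $U$.
\end{enumerate}
Indeed, since $\xi$ is smooth, the laws of all the sums $\sum_ja_jY_j$ have one fixed nondegenerate Gaussian convolution factor. The complementary factors are tight, so the limits have this factor too. This gives (a). For (b), let $d>0$ be the distance from $\eta$ to $\aff(\xi)$. For every real-linear $L\colon\C^n\to\C$, independence gives
\[
\E\Bigl|\sum_ja_jY_j'-L\Bigl(\sum_ja_jY_j\Bigr)\Bigr|^2=\sum_j\E|a_jY_j'-L(a_jY_j)|^2\ge\delta d^2,
\]
and this bound passes to the limit by uniform integrability.

By \eqref{eq-sum} and the splitting into two classes, we have
\[
\nu_N^0\ge\int\lambda*\lambda'*\mathrm{Dirac}_{(0,c)}\ d\pi_N(\lambda,\lambda',c),
\]
where $\pi_N$ is a measure of mass $\mu(E_N)$ on the compact space $\mathcal L^2\times\{|c|\le|\tau|/\delta\}$. Pass to a subsequence along which both $\nu_N^0$ and $\pi_N$ converge. The inequality persists, and the limit of the $\pi_N$ is nonzero. By Lemma~\ref{average}, some $\lambda*\lambda'$ with $\lambda,\lambda'\in\mathcal L$ is carried by a Borel graph. So there are independent pairs $(U,U')$ and $(V,V')$ with laws in $\mathcal L$, and a Borel function $\psi$, such that
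\[
U'+V'=\psi(U+V)\quad\text{almost surely.}
\]
Fixing a typical value of one pair, we see that $U'=\psi_1(U)$ and $V'=\psi_2(V)$ for Borel functions $\psi_1,\psi_2$. By (a), these functions are locally integrable, and $\psi_1(u)+\psi_2(v)=\psi(u+v)$ for Lebesgue almost all $(u,v)$. Hence $\nabla\psi_1(u)=\nabla\psi_2(v)$ as distributions on $\C^n\times\C^n$. So $\nabla\psi_1$ is constant, contrary to (b).
\end{proof}

The step functions of mean zero are dense in $H_0$, and $gH_0$ has codimension one in $H$. We record a consequence.
\begin{quote}
$(\dagger)$\quad If $\mu(E)>0$, then the restrictions to $E$ of the functions $gm$, where $m$ is a step function of mean zero, span an infinite-dimensional space.
\end{quote}

\begin{lemma}\label{formula}
There are a nowhere vanishing $w\in H$, a measurable map $T\colon X\to X$ and a linear functional $\ell$ such that
\[
gm=w\cdot(m\circ T)+\ell(m)\one
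\]
for every step function $m$ of mean zero.
\end{lemma}
\begin{proof}
Choose a point in each cylinder, and let $y_N(x)$ be the point chosen in $I_{j(x)}$. Since $\|w_N\|\le1$, we can pass to a subsequence along which the laws of $(x,w_N(x),y_N(x))$ converge to a probability measure $\pi$ on $X\times\C\times X$. We write $(x,w,y)$ for the coordinates. The first marginal of $\pi$ is $\mu$, and $\int|w|^2\,d\pi\le1$.

Let $m\colon X\to[-1,1]$ be a step function of mean zero. Given $x$, the terms with $j\ne j(x)$ in \eqref{eq-sum} have a centred sum of variance $O(q_N(x))$. By Lemma~\ref{dominant}, this sum tends to $0$ in probability. The function $m$ is locally constant, while $g\one$ and $gm$ agree with continuous functions outside sets of arbitrarily small $\mu$-measure. It follows that, along our subsequence, $\nu_N^m$ converges to the law of
\[
\bigl(wY,\ w\varphi(Y)+r_m\bigr),\qquad r_m=\tau\bigl((g\one)(x)-w\bigr)+\gamma\bigl((gm)(x)-w\,m(y)\bigr),
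\]
where $(x,w,y)$ has law $\pi$ and $Y$ has conditional law $(1+m(y)b)p$. This conditional law is equivalent to Lebesgue measure. So Lemma~\ref{average} gives a Borel function $\psi_m$ with
\[
w\varphi(z)+r_m=\psi_m(wz)
\]
for $\pi$-almost every $(x,w,y)$ and Lebesgue almost every $z$. Subtracting the same identity for $m=0$, we get
\begin{equation}\label{eq-difference}
\gamma\bigl((gm)(x)-w\,m(y)\bigr)=(\psi_m-\psi_0)(wz).
\end{equation}
We may work with a countable spanning family of functions $m$, and so with a single exceptional null set.

On $\{w=0\}$, equation \eqref{eq-difference} says that each $gm$ is constant. By $(\dagger)$, this set is $\pi$-null. For $w\ne0$, the left side of \eqref{eq-difference} does not depend on $z$, so $\psi_m-\psi_0$ is constant almost everywhere. By linearity,
\[
(gm)(x)-w\,m(y)=\ell(m)\qquad\pi\text{-almost everywhere}
\]
for all complex step functions $m$ of mean zero, where $\ell$ is linear. A pair $(w,y)$ with $w\ne0$ is determined by the functional $m\mapsto w\,m(y)$ on these functions. Hence $w$ and $y$ are, $\pi$-almost everywhere, measurable functions $w(x)$ and $T(x)$ of $x$.
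\end{proof}

\begin{prop}\label{form}
$g=R_\alpha WR_\beta$ for some $W\in\Mon$ and $\alpha,\beta\in\T$.
\end{prop}
\begin{proof}
With the notation of Lemma~\ref{formula}, let $Wf=w\cdot(f\circ T)$ for step functions $f$. Let $\sigma$ be the image of $|w|^2\mu$ under $T$, so that $\la Wf,Wf'\ra=\int f\bar f'\,d\sigma$. On a fibre $T^{-1}(y)$, all the functions $gm$ lie in the span of $w$ and $\one$. By $(\dagger)$, every fibre is null, so $\sigma$ has no atoms.

The operators $W$ and $g$ agree on the kernel of $\ell$, which has codimension at most $2$ among the step functions. So the Hermitian form $\int f\bar f'\,d(\sigma-\mu)$ vanishes identically on that kernel. If $\sigma\ne\mu$, the atomless signed measure $\sigma-\mu$ is nonzero on each of five disjoint clopen sets. The form is then nondegenerate on the span of their indicators, and cannot vanish on a three-dimensional subspace of it. Hence $\sigma=\mu$, and $W$ extends to an isometry of $H$ whose range has codimension at most $2$.

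The range of $W$ and its orthogonal complement are invariant under multiplication by $f\circ T$, for all step functions $f$. If the complement were nonzero, these commuting operators would have a common eigenvector in it. Such a vector is supported on a single fibre of $T$, which is impossible. So $W$ is unitary. Also $WL^\infty W^{-1}\subseteq L^\infty$, and equality holds because both algebras are maximal abelian. Thus $W\in\Mon$.

Put $v=W^{-1}\one$. By continuity, $\ell$ extends to $H_0$ and $W^{-1}gm=m+\ell(m)v$ for $m\in H_0$. Comparing norms gives $|\ell(m)+\la m,v\ra|=|\la m,v\ra|$. Two linear functionals with the same modulus differ by a factor $\alpha\in\T$. So $W^{-1}g$ agrees with $R_{v,\alpha}$ on $H_0$, and $g=WR_{v,\alpha}R_\beta=R_\alpha WR_\beta$ for some $\beta\in\T$.
\end{proof}

\begin{lemma}\label{phases}
Let $\group'\supseteq\Koop$ be a group all of whose elements have the form $R_\alpha WR_\beta$ with $W\in\Mon$. If $g_i=R_{\alpha_i}W_iR_{\beta_i}$ $(i=1,2)$ are such expressions for elements of $\group'\setminus\Koop\Diag$, then $\beta_1\alpha_2=1$.
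\end{lemma}
\begin{proof}
The weights $W_1\one$ and $W_2\one$ are nonconstant, since $g_i\notin\Koop\Diag$. Let $a\in\Koop$ and write $g_1ag_2=R_\alpha WR_\beta$. Then $W^{-1}W_1aW_2\in\Mon$ differs from the identity by an operator of finite rank. It therefore fixes a nonzero vector supported in any given set of positive measure, which forces it to be the identity. So $W=W_1aW_2$. With $v=W_1\one$ and $v'=W\one$, moving $W$ to the right in both expressions for $g_1ag_2$ gives
\[
R_{\alpha_1}R_{v,\beta_1\alpha_2}R_{v',\beta_2}=R_\alpha R_{v',\beta}.
\]
Thus $R_{v,\beta_1\alpha_2}$ is the identity on $\{\one,v'\}^\perp$.

Suppose that $\beta_1\alpha_2\ne1$. Then $v$ lies in the span of $\one$ and $v'$. As $v$ is nonconstant, $v'=W_1aW_2\one$ lies in the span of $\one$ and $v$, for every $a\in\Koop$. But the $\Koop$-orbit of the nonconstant function $W_2\one$ spans an infinite-dimensional space, since by (R) its closure contains infinitely many independent copies of that function. This is a contradiction.
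\end{proof}

\begin{theorem}\label{nonlinear}
If $\dcl(\xi)\not\subseteq\aff(\xi)$ for some smooth $\xi$, then $\group\subseteq\Koop\Diag$, or $\group\subseteq R_\theta\Mon R_\theta^{-1}$ for some $\theta\in\T$.
\end{theorem}
\begin{proof}
Suppose that $\group\not\subseteq\Koop\Diag$. By Proposition~\ref{form} and Lemma~\ref{phases}, there is a single $\theta$ such that all elements of $\group\setminus\Koop\Diag$ lie in $R_\theta\Mon R_\theta^{-1}$. These elements generate $\group$, because they form the complement of a proper subgroup.
\end{proof}

\section{Groups of weighted composition operators}

\begin{theorem}\label{monomial}
If $\group\subseteq\Mon$, then $\group=\Mon(S,S')$ for some closed subgroups $S\subseteq S'$ of $\C^\times$.
\end{theorem}
\begin{proof}
Take $X=[0,1]$, and let $\Omega=\group\one$ be the set of weights of elements of $\group$. Two elements of $\Mon$ with the same weight differ by an element of $\Koop$. So $W\in\Mon$ belongs to $\group$ exactly if $W\one\in\Omega$. Every nowhere vanishing unit vector $w$ is the weight of the operator $W_w\in\Mon$ given by
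\[
(W_wf)(x)=w(x)\,f\Bigl(\int_0^x|w|^2\Bigr).
\]
Testing on continuous $f$ shows that $w\mapsto W_w$ is continuous. Hence $\Omega$ is closed among the nowhere vanishing unit vectors. By (R), membership in $\Omega$ depends only on the law.

Let $r\in\C^\times$, and let $E,E'$ be disjoint sets with $\mu(E)=|r|^2\mu(E')>0$. An \emph{$r$-swap} of $E$ and $E'$ is an element of $\Mon$ whose transformation exchanges $E$ and $E'$, scaling the measure uniformly, and fixes the other points, and whose weight is $r$ on $E'$, $1/r$ on $E$, and $1$ elsewhere. Let $S$ be the set of those $r$ for which $\group$ contains all $r$-swaps. By the closedness of $\Omega$, the set $S$ is closed, and it suffices to test swaps with $\mu(E\cup E')<1$.

\emph{Step 1: if $z,z'\ne0$ lie in the essential range of some $w\in\Omega$, then $r=z/z'$ lies in $S$.}
Let $W\in\group$ have weight $w$. Choose disjoint sets $B,B'$ of the same positive measure less than $\varepsilon$, with $|w-z|<\varepsilon$ on $B$ and $|w-z'|<\varepsilon$ on $B'$. Let $a\in\Koop$ exchange them and fix the other points. Define $E,E'$ by $W\one_E=w\one_B$ and $W\one_{E'}=w\one_{B'}$. As $\varepsilon\to0$, their measures tend to $0$ and $\mu(E)/\mu(E')\to|r|^2$. The operator $W^{-1}aW\in\group$ exchanges $L^2(E)$ with $L^2(E')$ and is the identity on their orthogonal complement. Its weight tends uniformly to $r$ on $E'$ and to $1/r$ on $E$.

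Given $0<t<1/(1+|r|^2)$, multiply together $\lfloor t/\mu(E')\rfloor$ conjugates of this operator by elements of $\Koop$, chosen to have disjoint supports. As $\varepsilon\to0$, the law of the weight of the product converges to that of an $r$-swap of sets of measures $|r|^2t$ and $t$. By (R) and the closedness of $\Omega$, we get $r\in S$.

If $r,r'\in S$, the product of a small $r$-swap and a disjoint $r'$-swap has a weight taking both values $r$ and $r'$. So $r/r'\in S$, and $S$ is a group. By Step 1, every element of $\Omega$ takes its values in a single coset of $S$. The union $S'$ of the cosets that occur is a group containing $S$, and $\group\subseteq\Mon(S,S')$.

\emph{Step 2: every unit vector $f$ with values in $S$ lies in $\Omega$.}
We can approximate $f$ by finite-valued functions with values in $S$. These can be taken to be unit vectors. This is automatic if $S\subseteq\T$; otherwise we correct the norm by multiplying by $r$ or $1/r$ on a suitable set carrying little of the norm, for a fixed $r\in S\setminus\T$. So we may assume that $f$ is finite-valued.

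Suppose that $f=1$ outside a set $B$; initially $B=X$. Then $\int_B|f|^2=\mu(B)$. For each value $z$ of $f$ on $B$, let $E_z$ be a subset of $B\cap\{f=z\}$ of half its measure, and let $B'=\bigcup_zE_z$. Since
\[
\sum_z|z|^2\mu(E_z)=\tfrac12\mu(B)=\mu(B\setminus B'),
\]
we can partition $B\setminus B'$ into sets $E_z'$ of measure $|z|^2\mu(E_z)$. Apply to $f$ a $(1/z)$-swap of $E_z$ and $E_z'$, for every $z$. The result is a finite-valued unit vector with values in $S$ that equals $1$ outside $B'$, and $\mu(B')=\mu(B)/2$. As $\|f-\one\|^2\le4\mu(B)$ at each stage, iteration gives $g_k\in\group$ with $g_kf\to\one$. Hence $g_k^{-1}\one\to f$, and $f\in\Omega$.

By Step 2, $\Mon(S,S)\subseteq\group$. If $W\in\Mon(S,S')$, choose $W'\in\group$ whose weight lies in the same coset of $S$. Then $WW'^{-1}\in\Mon(S,S)$. So $\group=\Mon(S,S')$.

Finally, let $c_k\in S'$ converge to $c\in\C^\times$. If $S\subseteq\T$, then $|c_k|=1$, the constants $c_k\one$ lie in $\Omega$, and so $c\in S'$. Otherwise, choose $r,r'\in S$ with $|cr|<1<|cr'|$. For large $k$, there is a unit vector equal to $c_kr$ on an initial interval and to $c_kr'$ on the rest of $[0,1]$. These vectors lie in $\Omega$ and converge to a vector with values in $cS$. So again $c\in S'$, and $S'$ is closed.
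\end{proof}

\section{Groups containing the orthogonal group}\label{sec-large}

Let $\Sigma$ be the set of unit vectors $v$ with $\rho_v\in\group$. It is closed, and it is invariant under $\group$ and under multiplication by $\T$. In the next two lemmas, $L$ is either $H_0$ or $H$, and we assume that $\Sigma$ contains the unit sphere of $L^\R$. Then $\group$ contains the orthogonal group of $L^\R$, extended by the identity on $L^\perp$.

\begin{lemma}\label{circle}
Let $e\in L^\R$ and $f\in H$ be orthogonal unit vectors. If $\cos t\cdot e+\sin t\cdot f$ lies in $\Sigma$ for some $t\in(0,\pi/2)$, then it does so for every real $t$.
\end{lemma}
\begin{proof}
Call the given vector $v$. Choose a unit vector $e'\in L^\R$ orthogonal to $e$ and $f$, and let $e_\varepsilon=\cos\varepsilon\cdot e+\sin\varepsilon\cdot e'\in\Sigma$. The inner product $\la v,e_\varepsilon\ra=\cos t\cos\varepsilon$ is real. So $\rho_v\rho_{e_\varepsilon}\in\group$ rotates the real plane spanned by $v$ and $e_\varepsilon$ through twice the angle between them. For a sequence of values $\varepsilon\to0$, this angle is an irrational multiple of $\pi$, and then $\Sigma$ contains the unit circle of the plane. Now pass to the limit.
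\end{proof}

After multiplication by a suitable element of $\T$, any nonzero $v\in L$ satisfies $\int v^2\,d\mu\ge0$. It then has the form
\begin{equation}\label{eq-normal}
a_1e_1+ia_2e_2,\qquad e_1,e_2\in L^\R\text{ orthonormal},\quad a_1>0,\quad a_2\ge0 .
\end{equation}

\begin{lemma}\label{real-or-all}
Either $\group$ contains the unitary group of $L$, extended by the identity on $L^\perp$, or every $g\in\group$ with $gL=L$ acts on $L$ as a scalar multiple of an operator preserving $L^\R$.
\end{lemma}
\begin{proof}
Suppose that some $v\in\Sigma\cap L$ is not a multiple of a real vector, so that $a_2>0$ in \eqref{eq-normal}. By Lemma~\ref{circle}, $\Sigma$ contains $\cos t\cdot e_1+i\sin t\cdot e_2$ for all $t$. Using the orthogonal group and \eqref{eq-normal}, we see that $\Sigma$ contains the unit sphere of $L$. For $k\ge2$, the reflections of $\C^k$ generate a noncentral normal subgroup of $U(k)$, which therefore contains $SU(k)$. The special unitary groups of the finite-dimensional subspaces have dense union in the unitary group of $L$. So the first alternative holds.

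Otherwise, each $g\in\group$ with $gL=L$ takes every vector of $L^\R$ to a multiple of a real vector. Take an orthonormal basis $(e_k)$ of $L^\R$, and write $ge_k=c_kf_k$ with $c_k\in\T$ and $f_k$ real. Considering $g(e_1+e_k)$ shows that $c_k=\pm c_1$. So $c_1^{-1}g$ preserves $L^\R$.
\end{proof}

\begin{theorem}\label{large}
If $\Orth_0\subseteq\group$, then $\group$ is one of the groups (iii)--(v) of Theorem~\ref{main}.
\end{theorem}
\begin{proof}
Suppose that $\group$ preserves $H_0$. Then $\group\subseteq\Uni_0\Diag$. By Lemma~\ref{real-or-all} with $L=H_0$, either $\Uni_0\subseteq\group$ or $\group\subseteq\Orth_0\Diag$. So $\group$ is of type (iii), with $\Zed=\group\cap\Diag$.

Otherwise, some element of $\group$ takes some unit vector of $H_0^\R$ to a vector $v\notin H_0\cup\C\one$. We have $v\in\Sigma$, and we may assume that
\[
v=a_1e_1+ia_2e_2+c\one,\qquad c\ne0,
\]
with the first two terms as in \eqref{eq-normal} for $L=H_0$. If $a_2>0$, then Lemma~\ref{circle} shows that a multiple of $ia_2e_2+c\one$ lies in $\Sigma$. So in either case $\Sigma$ contains a vector $\cos t\cdot e+\sin t\cdot\theta\one$, where $e\in H_0^\R$ is a unit vector, $0<t<\pi/2$ and $\theta\in\T$.

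Replacing $\group$ by $R_\theta^{-1}\group R_\theta$, we may assume that $\theta=1$. By Lemma~\ref{circle} and invariance under $\Orth_0$, the set $\Sigma$ contains the unit sphere of $H^\R$. So $\Orth\subseteq\group$. By Lemma~\ref{real-or-all} with $L=H$, either $\group=\Uni$ or $\group\subseteq\T\Orth$. In the latter case, $\group=(\group\cap\T)\Orth$.
\end{proof}

This supplies the last of the statements used in Section~\ref{sec-sketch}, and Theorem~\ref{main} is proved.

\section{Why is there nothing in between?}\label{sec-why}

We finish by reading off the other three theorems from the classification.

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $\Koop\subseteq\group\subseteq\Orth_0$ be closed. The groups of types (iii)--(v) contain $\Orth_0$. An operator $R_\theta WR_\theta^{-1}$ with $W\in\Mon$ fixes $\one$ only if $W$ does, so if $\group$ is of type (ii), then $\group=\Koop$. If $\group$ is of type (i), then $\Zed\subseteq\Diag\cap\Orth_0$, and this intersection consists of the two operators that fix $\one$ and act as $\pm1$ on $H_0$.
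\end{proof}

\begin{proof}[Proof of Theorem~\ref{relations}]
The stabilizer of $\mathcal R$ in $\Orth_0$ is closed and contains $\Koop$. By Theorem~\ref{gap}, it is either contained in $\pm\Koop$ or equal to $\Orth_0$. In the latter case, $\mathcal R$ depends only on covariance matrices, because two real tuples of mean zero with the same covariance matrix lie in the same $\Orth_0$-orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
Let $\group\supseteq\Mon$ be closed. It is not of type (i) or (iii), because $\Mon$ does not preserve $\C\one$. In a group of type (iv), the spectrum of every element is symmetric about some line through the origin. This fails for multiplication by a $\T$-valued function whose three values are the vertices of a scalene triangle, so $\group$ is not of type (iv).

Suppose that $\group$ is of type (ii), and take $W\in\Mon$ with nonconstant weight. Then $W=R_1WR_1=R_\theta W'R_{1/\theta}$ for some $W'\in\Mon$. Lemma~\ref{phases}, applied to these two expressions, gives $\theta=1$. Hence $\group=\Mon$. The only remaining possibility is $\group=\Uni$.
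\end{proof}

\end{document}
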